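\documentclass[12pt,a4paper]{amsart}
\usepackage{mathtools}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem*{thm}{Theorem}
\newtheorem*{claim}{Claim}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\C{\mathbb{C}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\Log{\operatorname{Log}}
\def\pr{\operatorname{pr}}
\begin{document}
\title[No fixed points and empty Fatou set]{An entire function with no fixed points and empty Fatou set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37F10; Secondary 30D05, 30F20, 65H05}
\begin{abstract}
We construct an entire function without fixed points whose Julia set is the
whole plane. It has the form $z+e^{h(z)}$, where $h$ is transcendental and may
be chosen to grow arbitrarily slowly. This is best possible, and it strengthens
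Bergweiler's answer to a question of Buff.
\end{abstract}
\maketitle

\section{Introduction and result}
The \emph{Fatou set} of an entire function $f$ is the largest open set where
the iterates $f^n$ form a normal family, and the \emph{Julia set} $J(f)$ is its
complement; see~\cite{Ber93}. For transcendental $f$, an \emph{invariant Baker
domain} is a component of the Fatou set which is mapped into itself and in
which the iterates tend to~$\infty$.

The entire functions without fixed points are those of the form
\begin{equation}\label{f}
f(z)=z+e^{h(z)}
\end{equation}
with $h$ entire. Such a function is the Newton map of the zero-free function
\begin{equation}\label{g}
g=e^{-F},\quad\text{where}\quad F(z)=\int_0^z e^{-h(t)}dt.
\end{equation}
In their work on a question of Douady, Buff and R\"uckert
\cite[Theorem~4.1]{BufRuc} proved that every logarithmic singularity of
$g^{-1}$ over $0$ gives rise to an invariant Baker domain of~$f$, provided $f$
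is transcendental. Buff asked whether a transcendental entire function can be
free of both fixed points and invariant Baker domains. Bergweiler found first a
meromorphic function~\cite{Ber10} and then an entire function~\cite{Ber15} with
these properties.

The result of~\cite{Ber15} leaves two questions open. First, it does not
exclude Baker domains of higher period, wandering domains, or Fatou components
associated with periodic cycles. So one may ask whether a function without fixed
points must have a Fatou component of some kind. (The classical examples with
empty Fatou set, due to Baker~\cite{Bak70} and Misiurewicz~\cite{Mis}, have
infinitely many fixed points.) Second, the argument in~\cite{Ber15} needs $h$
to have more than $e^r$ zeros on certain large circles $|z|=r$, so that $h$ has
infinite order. On the other hand, $f$ does have an invariant Baker domain if
$h$ is a non-constant polynomial. So one may ask whether this remains true for
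transcendental $h$ of sufficiently slow growth. We answer both questions in the
negative.

\begin{thm}
Let $\omega\colon[0,\infty)\to(0,\infty)$ be a non-decreasing function with
\begin{equation}\label{omega}
\lim_{r\to\infty}\frac{\log\omega(r)}{\log r}=\infty.
\end{equation}
Then there is an entire function $h$ satisfying $|h(z)|\leq\omega(|z|)$ for all
$z\in\C$ such that the Julia set of $f(z)=z+e^{h(z)}$ is the whole plane.
\end{thm}

Thus $f$ has no fixed points and no Fatou components at all, and $h$ may be
taken to have order zero. Condition~\eqref{omega} cannot be weakened, even if
one only wants a transcendental function without invariant Baker domains; see
Remark~\ref{sharp}.

The method differs from that of~\cite{Ber15} and does not give a formula
for~$h$. We obtain $h$ as a limit of polynomials $p$ for which all critical
points of $z+e^{p(z)}$ are eventually mapped into Baker domains. These
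polynomials are specified by the Riemann surface of the inverse of
$\int e^{-p}$, using a theorem of Nevanlinna~\cite{Nev32}. Away from the branch
points the map acts on this surface almost as a translation, an idea taken
from~\cite{BufRuc}. To pass from one polynomial to the next we put a new, very
distant branch point in the way of the orbit of a given disk. We choose its
position so that the disk meets the new Julia set, while all critical points
still end up in Baker domains. The limit transition which makes this choice
possible (Lemma~\ref{transit}) is modelled on the theory of parabolic implosion
of Douady, Lavaurs and Shishikura; see~\cite{Lav,Shi}.

\section{Preliminaries}
We use the following facts about a transcendental entire function, all of which
can be found in~\cite{Ber93}. The Julia set is the closure of the set of
repelling periodic points, and it is either nowhere dense or equal to~$\C$. A
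periodic Fatou component is an attracting or parabolic basin, a Siegel disk or
a Baker domain. Every cycle of attracting or parabolic basins contains a
singular value, and the boundary of a Siegel disk lies in the closure of the
union of the orbits of the singular values. If there are only finitely many
singular values, then there are no wandering domains and no Baker
domains~\cite{EreLyu}.

\subsection{Univalent functions}
We write $D(w,\rho)=\{z\colon|z-w|<\rho\}$. If $\psi$ is univalent in
$D(w,\rho)$, then Bieberbach's inequality says that
\begin{equation}\label{bieb}
\left|\frac{\psi''(w)}{\psi'(w)}\right|\leq\frac4\rho.
\end{equation}
If $\chi_n$ is univalent in $D(0,R_n)$ and $R_n\to\infty$, then Koebe's
distortion theorem gives
\begin{equation}\label{koebe}
\frac{\chi_n(\tau)-\chi_n(0)}{\chi_n'(0)}\to\tau
\end{equation}
locally uniformly in~$\C$. The first estimate in the next lemma is essentially
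\cite[Lemma~4.2]{BufRuc}.

\begin{lemma}\label{step}
There is an absolute constant $C\geq5$ with the following property. Let $\psi$
be univalent in $D(w,\rho)$, where $\rho\geq C$, and put
$\Phi(u)=u+\frac12\log\psi'(u)$. Then there is $w^*$ such that
$\psi(w^*)=\psi(w)+\psi'(w)$,
\[
|w^*-w-1|\leq\frac12
\quad\text{and}\quad
|\Phi(w^*)-\Phi(w)-1|\leq\frac{C}{\rho^2}.
\]
\end{lemma}
\begin{proof}
We normalize so that $w=0$, $\Phi(0)=0$ and $\psi(u)=u+\sum_{j\geq2}c_ju^j$.
By the growth theorem $|\psi(u)|\leq2\rho$ for $|u|=\rho/2$, and thus
$|c_j|\leq4(2/\rho)^{j-1}$. For $|u|\leq2$ and large $\rho$ we obtain, with
absolute implied constants,
\[
\psi(u)=u+c_2u^2+O(\rho^{-2}),\quad
\Phi(u)=(1+c_2)u+O(\rho^{-2}),\quad c_2=O(\rho^{-1}).
\]
By Rouch\'e's theorem the equation $\psi(w^*)=1$ has a solution
$w^*=1+O(\rho^{-1})$. It follows that $w^*=1-c_2+O(\rho^{-2})$ and hence
$\Phi(w^*)=1+O(\rho^{-2})$.
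\end{proof}

\subsection{A model map}
Let
\[
T(\tau)=\tau+e^{-\tau}\quad\text{and}\quad G(v)=ve^{1/v},
\]
so that $\exp\circ\, T=G\circ\exp$. The dynamics of $T$ are well understood;
see~\cite{BakDom,FagJov}. Lemmas~\ref{model} and~\ref{fatou} are standard, and
we include their short proofs. Consider the $2\pi i$-periodic sets
\[
\Omega=\{\tau\colon\re\exp T^n(\tau)\to+\infty\}
\quad\text{and}\quad
Q=\{\tau\colon\re e^\tau\geq\tfrac12\}.
\]
If $\re v\geq1/2$, then $\re(1/v)>0$ and $|\im(1/v)|\leq1$, so that
\begin{equation}\label{drift}
\re(G(v)-v)=\re\int_0^1e^{t/v}dt\geq\cos1>\frac12.
\end{equation}
Hence $Q\subset\Omega$. Let $Q_0$ be the component of $Q$ in the strip
$|\im\tau|<\pi/2$. Since $T(0)=1$, we also see that $T$ maps $Q_0$ into its
interior.

\begin{lemma}\label{model}
The set $\Omega$ is open and dense in $\C$.
\end{lemma}
\begin{proof}
The map $\zeta=e^{-\tau}$ semiconjugates $T$ to $E(\zeta)=\zeta e^{-\zeta}$.
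The origin is a parabolic fixed point of $E$, and $E^n(\zeta)\sim1/n$ in its
basin. Thus $\Omega$ is the preimage of this basin. The singular values of $E$
are $0$ and $1/e$, and $E^n(1/e)\to0$. By the facts recalled above, the basin
is the whole Fatou set of~$E$ and hence is dense.
\end{proof}

For $\re v<0$ we put, with the principal branch of $\log(-v)$,
\[
\Log v=\log(-v)+\pi i\quad\text{and}\quad b(v)=v-\tfrac12\log(-v).
\]

\begin{lemma}\label{fatou}
There are a left half-plane $\Pi$, a holomorphic function
$\beta\colon\Pi\to\C$ and a non-constant entire function $\Psi$ such that
$\Psi(t+1)=T(\Psi(t))$ for $t\in\C$ and
\[
\Psi(\beta(v))=\Log v,\quad\beta(v)=b(v)+O(1/|\re v|)\quad\text{for }v\in\Pi.
\]
\end{lemma}
\begin{proof}
Near $\infty$ we have $G(v)=v+1+1/(2v)+O(v^{-2})$. If $\Pi$ lies far enough to
the left, then the local inverse $G^{-1}$ decreases real parts in $\Pi$ by at
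least $1/2$, the function $b$ is univalent in $\Pi$, and
$b(G^{-1}(v))=b(v)-1+O(v^{-2})$. Therefore
$\beta=\lim_{j\to\infty}(b\circ G^{-j}+j)$ exists, satisfies the stated
estimate and is univalent, and $\beta\circ G^{-1}=\beta-1$. Since
$\Log v=T(\Log G^{-1}(v))$, the function $\Psi=\Log\circ\,\beta^{-1}$ satisfies
$\Psi(t)=T(\Psi(t-1))$ in $\beta(\Pi)$. For any $t\in\C$, Rouch\'e's theorem in
$D(t-m+\frac12\log m,1)$ shows that $t-m\in\beta(\Pi)$ for large $m\in\N$.
Thus $\Psi(t)=T^m(\Psi(t-m))$ extends $\Psi$ to the plane.
\end{proof}

We call a univalent function $\chi$ a \emph{chart} for an entire function $f$ if
\begin{equation}\label{chart}
f(\chi(\tau))=\chi(\tau)+e^{-\tau}\chi'(\tau).
\end{equation}
In this case $\tau\mapsto\chi(\tau+2\pi ik)$ is also a chart, for every
$k\in\Z$.

\begin{lemma}\label{rescale}
Let $\chi_n$ be a chart for $f_n$ defined in $D(0,R_n)$, where $R_n\to\infty$,
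and let $m\in\N$. Then on each compact subset of $\C$ the function
$\chi_n^{-1}\circ f_n^m\circ\chi_n$ is defined for large $n$ and tends
uniformly to~$T^m$.
\end{lemma}
\begin{proof}
If $\tilde\chi_n(\tau)$ denotes the left side of~\eqref{koebe}, then
\[
\chi_n^{-1}(f_n(\chi_n(\tau)))
=\tilde\chi_n^{-1}\bigl(\tilde\chi_n(\tau)+e^{-\tau}\tilde\chi_n'(\tau)\bigr)
\to T(\tau)
\]
locally uniformly. The general case follows by composition.
\end{proof}

By Lemma~\ref{rescale} and~\eqref{drift} we can fix an absolute constant
$R\geq Ce^{16}$ with the following property: if $\chi$ is a chart for $f$
defined in $D(0,\log R)$, and if $\tau$ lies in the compact set
$\{\tau\in Q_0\colon\re\tau\leq\log C\}$, then
\begin{equation}\label{R}
f(\chi(\tau))=\chi(\tau')\quad\text{for some }\tau'\in Q_0\text{ with }
\re e^{\tau'}\geq\re e^\tau+\tfrac12.
\end{equation}

\subsection{A class of Riemann surfaces}
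For $a\in\C$ let $L(a)=\{a-iy\colon y\geq0\}$. We consider surfaces glued from
\emph{sheets}, each of which is a copy of the plane with finitely many slits
$L(a)$ removed. Let $S$ be such a surface, $\Sigma$ one of its sheets and $a$ a
point to the right of all slits. We define a new surface $S[\Sigma,a]$ as
follows. Cut $\Sigma$ along $L(a)$ and call the result $\Sigma_0$. For
$k\in\Z\setminus\{0\}$ take a new copy $\Sigma_k$ of $\C\setminus L(a)$. For
all $k\in\Z$, glue the left edge of $L(a)\setminus\{a\}$ in $\Sigma_k$ to the
right edge in $\Sigma_{k+1}$. This creates a logarithmic branch point over~$a$,
which does not belong to the surface. We say that $a$ is a \emph{branch point
of} each of the sheets~$\Sigma_k$. Sheets keep their names when they are cut.

A surface $S$ is \emph{admissible} if it arises from the plane by $d\geq1$ such
steps, with points $a_1,\dots,a_d$ satisfying
\[
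\re a_1>0\quad\text{and}\quad\re a_{j+1}\geq\re a_j+R.
\]
Let $\pr\colon S\to\C$ be the projection and let $o$ be the point over $0$ in
the original sheet. In each step we cut along a ray and attach a simply
connected surface to either edge, so $S$ is simply connected. The sheets form a
locally finite family in $S$, and only finitely many of them have more than one
slit.

We use the following theorem of Nevanlinna~\cite{Nev32}, in the form given by
Biswas and P\'erez-Marco~\cite[Theorem~1.1]{BisPer}. \emph{Let $S$ be a simply
connected Riemann surface and let $\pr\colon S\to\C$ be locally biholomorphic.
Suppose that the completion of $S$ with respect to the pull-back of the
Euclidean metric adds exactly $d$ points, all of them logarithmic branch
points. Then there is a biholomorphic map $\phi\colon S\to\C$, and
$F=\pr\circ\,\phi^{-1}$ satisfies $F'=e^{-p}$ with a polynomial $p$ of
degree~$d$.}

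For admissible $S$ we normalize by $\phi(o)=0$ and $p(0)=0$. Then $S$
determines $\phi$, $p$ and the functions
\[
F(z)=\int_0^ze^{-p(t)}dt\quad\text{and}\quad f(z)=z+e^{p(z)}.
\]
For example, if $d=1$, then $F(z)=a_1(1-e^{-z/a_1})$ and $p(z)=z/a_1$.

Every branch $\psi$ of $F^{-1}$ is univalent and satisfies
\begin{equation}\label{euler}
\psi'=e^{p\circ\psi}\quad\text{and}\quad f\circ\psi=\psi+\psi'.
\end{equation}
A sheet $\Sigma$ yields a branch $\psi_\Sigma$, which maps the corresponding
slit plane onto $\phi(\Sigma)$.

Let $a$ be a branch point, with sheets $\Sigma_k$ as above. No slit other than
$L(a)$ meets $D(a,R)$, and for large $|k|$ the sheet $\Sigma_k$ has no other
slit at all. Hence the formula
\begin{equation}\label{chi}
\chi_a(\tau)=\psi_{\Sigma_k}(a+e^\tau)
\quad\text{for }-\tfrac{\pi}{2}<\im\tau-2\pi k<\tfrac{3\pi}{2},
\end{equation}
extended by continuity, defines a univalent function $\chi_a$ in a domain
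\[
\{\tau\colon\re\tau<\log R\}\cup\{\tau\colon|\im\tau|>y_0\}.
\]
Differentiating $F(\chi_a(\tau))=a+e^\tau$ we see that $\chi_a$ is a chart
for~$f$. Put
\[
N=\bigcup_{j=1}^d\chi_{a_j}(\{\tau\colon\re\tau<\log C\}).
\]
The lift of a line segment to $S$ can be obstructed only by a branch point. If
this happens within distance less than $C$, then the lift starts in
$\phi^{-1}(N)$. So for $z\notin N$ the branch of $F^{-1}$ which maps $F(z)$ to
$z$ extends to $D(F(z),C)$. By~\eqref{euler} and Lemma~\ref{step},
\begin{equation}\label{outside}
\re F(f(z))\geq\re F(z)+\tfrac12\quad\text{for }z\notin N.
\end{equation}

\subsection{The dynamics for an admissible surface}
Let $S$ be admissible. For a sheet $\Sigma$ we denote by $x_\Sigma$ the largest
real part of a branch point of $\Sigma$, and we consider the closed set
\[
H_\Sigma=\psi_\Sigma(\{w\colon\re w\geq x_\Sigma+\tfrac12\}).
\]

\begin{lemma}\label{basic}
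The function $f$ has the following properties.
\begin{enumerate}
\item[(a)] If $z\in H_\Sigma$, then $f(z)\in H_\Sigma$ and
$\re F(f(z))\geq\re F(z)+\frac12$.
\item[(b)] Every critical point of $f$ has the form $\psi_\Sigma(w)$, where
$\Sigma$ is a sheet and $|w-a-1|\leq\frac14$ for some branch point $a$
of~$\Sigma$.
\item[(c)] The function $f$ has no finite asymptotic values.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $z=\psi_\Sigma(w)$. If $z\notin N$, we apply Lemma~\ref{step} to the
branch of $F^{-1}$ in $D(w,C)$ which maps $w$ to $z$. This branch agrees with
$\psi_\Sigma$ in the part of the disk where the real part exceeds $x_\Sigma$,
so $f(z)=\psi_\Sigma(w^*)$ and the conclusion follows. If $z\in N$, then
$z=\chi_a(\tau)$ with $\re\tau<\log C$ and a branch point $a$ of~$\Sigma$.
Since $|w-a|<R$, we have $\re a=x_\Sigma$. Thus $\tau\in Q_0+2\pi ik$, where
$\Sigma=\Sigma_k$, and the conclusion follows from~\eqref{R}.

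(b) By~\eqref{euler} we have $f'\circ\psi=1+\psi''/\psi'$. Since $C>4$, it
follows from~\eqref{bieb} that every critical point lies in $N$ and so has the
form $\chi_a(\tau)$ with $\re\tau<\log C$. Differentiating~\eqref{chart} and
using~\eqref{bieb} again we find that
\[
|e^\tau-1|=\left|\frac{\chi_a''(\tau)}{\chi_a'(\tau)}\right|
\leq\frac{4}{\log(R/C)}\leq\frac14.
\]

(c) Suppose that $f$ has a finite limit along a curve tending to~$\infty$. On
this curve $e^{p(z)}/z\to-1$. In particular $\re p(z)=o(|z|^d)$, which implies
that a continuous branch of $\arg z$ stays bounded. As $p(z)-\log z$ has a
finite limit, we obtain $p(z)=O(\log|z|)$ on the curve. This is impossible
since $d\geq1$.
\end{proof}

Let
\[
B_\Sigma=\bigcup_{n\geq0}f^{-n}(H_\Sigma)
\quad\text{and}\quad
B=B(f)=\bigcup_\Sigma B_\Sigma.
\]
By part (a) these sets are open and completely invariant, and $f^n\to\infty$
locally uniformly in~$B$. Thus $B$ is contained in the Fatou set. We note that
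\begin{equation}\label{capture}
z\in B\quad\text{if }\re F(z)\geq\re a_d+\tfrac12.
\end{equation}
We call the admissible surface $S$, and also its polynomial $p$, \emph{good} if
all critical points of $f$ lie in~$B$.

A critical point as in part (b) lies in $H_\Sigma$ if $\re a=x_\Sigma$. Hence
$S$ is good if $d=1$. In general there are only finitely many pairs
$(\Sigma,a)$ in part (b) with $\re a<x_\Sigma$. So the critical points outside
$\bigcup_\Sigma H_\Sigma$ lie in a compact set, and their number is finite.

Stallard~\cite{Sta} proved that $z+e^{p(z)}$ has no wandering domains if $p$ is
a polynomial. We have to exclude Baker domains outside $B$ as well, and the
following argument deals with both at once.

\begin{lemma}\label{dense}
If $S$ is good, then $B$ is dense in $\C$.
\end{lemma}
\begin{proof}
Let $P$ be the union of all sets $H_\Sigma$ and all critical orbits. Then
$f(P)\subset P\subset B$. The set $P\setminus\bigcup_\Sigma H_\Sigma$ is
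finite, and so $P$ is closed. By Lemma~\ref{basic}(c), every iterate of $f$ is
a covering over $\C\setminus P$.

Suppose that $V=\C\setminus\overline B$ is not empty. Since $f$ is open,
$f(V)\subset V$, and by Montel's theorem $V$ lies in the Fatou set. The
interior of $H_\Sigma$ is an unbounded domain, and hence so is each component
of its preimage under an iterate of~$f$. Thus $\overline B\cup\{\infty\}$ is
connected and the components of $V$ are simply connected. As
$V\cap P=\emptyset$, it follows that $f$ is univalent in each component of~$V$.

Fix $z_0\in V$ and put $z_n=f^n(z_0)$. There is $\varepsilon\in(0,1)$ such that
for every $n$ and every univalent map $\gamma\colon D(\tau,r)\to\C\setminus P$
with $\gamma(\tau)=z_n$ we have
\begin{equation}\label{big}
\gamma(D(\tau,\varepsilon r))\subset V.
\end{equation}
Indeed, let $\varphi$ be the branch of $f^{-n}$ on the image of $\gamma$ with
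$\varphi(z_n)=z_0$. The functions $u\mapsto\varphi(\gamma(\tau+ru))$ are
univalent in $D(0,1)$, omit $P$ and map $0$ to~$z_0$. By Koebe's theorems they
all map a fixed disk $D(0,\varepsilon)$ into~$V$. Applying $f^n$
gives~\eqref{big}.

By~\eqref{outside} and~\eqref{capture} we have $z_n\in N$ infinitely often. So
there is a branch point $a$ such that $z_n=\chi_a(\tau_n)$ with
$\re\tau_n<\log C$ for infinitely many~$n$. If $\chi_a(\tau)\in H_\Sigma$, then
$a$ is a branch point of $\Sigma$ and thus $\tau\in Q$. Therefore
\begin{equation}\label{PQ}
\chi_a^{-1}(P)\setminus Q\quad\text{is finite.}
\end{equation}
Restricting $n$ to a subsequence we are in one of the following cases.

\emph{Case 1: $(\tau_n)$ converges.} Then $z_n$ tends to a point
$z_*\in\C\setminus B$. Since $z_*\notin P$, we can apply~\eqref{big} to the
identity map on $D(z_n,r)$ for some fixed $r>0$ and find that $z_*\in V$. The
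Fatou component containing $z_*$ is periodic and contains a limit point of an
orbit. So it is an attracting basin or a Siegel disk. Both are impossible,
since the singular orbits lie in the closed subset $P$ of~$B$.

\emph{Case 2: $\re\tau_n\to-\infty$.} By~\eqref{PQ} and~\eqref{big} there are
$r_n\to\infty$ such that $\chi_a(D(\tau_n,r_n))\subset V$. Hence the functions
\[
u\mapsto e^{\tau_n}\,\frac{f(\chi_a(\tau_n+u))-\chi_a(\tau_n)}{\chi_a'(\tau_n)}
\]
are univalent in $D(0,r_n)$. By~\eqref{chart} and~\eqref{koebe} they converge
locally uniformly in $\C$ to $e^{-u}$. This contradicts Hurwitz's theorem.

\emph{Case 3: $\tau_n-2\pi ik_n\to\tau_*\in\C$, where $k_n\in\Z$ and
$|k_n|\to\infty$.} Lemma~\ref{rescale} applies to the charts
$\chi_n(\tau)=\chi_a(\tau+2\pi ik_n)$. If $\xi_n\to\xi\in\Omega$, we choose $m$
with $\re(a+\exp T^m(\xi))>\re a_d+1$ and deduce from that lemma
and~\eqref{capture} that $\chi_n(\xi_n)\in B$ for large~$n$. Since
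$z_n\notin B$, this shows that $\tau_*\notin\Omega$, and so $\tau_*$ is not in
the closed set~$Q$. By~\eqref{PQ} and~\eqref{big} there is $r>0$ such that
$\chi_n(D(\tau_*,r))\subset V$ for large~$n$. But $D(\tau_*,r)$ contains a
point $\xi\in\Omega$ by Lemma~\ref{model}, and $\chi_n(\xi)\in B$ for
large~$n$. This is again a contradiction.
\end{proof}

\subsection{Adding a distant branch point}\label{adding}
We fix an admissible surface $S$ and a sheet $\Sigma$, and write $x=\re a_d$
and $\psi=\psi_\Sigma$. For $\re A>x+R$ the surface $S_A=S[\Sigma,A]$ is
admissible. Its associated functions are denoted by $\phi_A$, $p_A$, $F_A$,
$f_A$ and $\psi_{\Sigma',A}$, and we write $\psi_A=\psi_{\Sigma,A}$. The
function $\psi_A$ is univalent in the strip $x<\re w<\re A$. By~\eqref{euler}
and~\eqref{bieb} we have in this strip
\begin{equation}\label{strip}
|(p_A\circ\psi_A)'(w)|\leq\frac4{\rho_A(w)},
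\quad\text{where }\rho_A(w)=\min\{\re w-x,\re(A-w)\}.
\end{equation}
We put
\[
\sigma(A)=A+\tfrac12p_A(\psi_A(A-1)).
\]

\begin{lemma}\label{param}
\begin{enumerate}
\item[(a)] As $\re A\to\infty$, we have $p_A\to p$ and
$\psi_{\Sigma',A}\to\psi_{\Sigma'}$ locally uniformly, for every sheet
$\Sigma'$ of~$S$.
\item[(b)] Let $s\in\C$. Then for all large $n\in\N$ there is $A_n$ with
$|A_n-n|\leq n/2$ and $\sigma(A_n)=n-s$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) This is an instance of Carath\'eodory convergence; cf.~\cite{BisPer}. If we
remove the ray $L(A)$ in $\Sigma$ from $S$, we obtain an open subset of~$S_A$.
Thus $\iota_A=\phi_A\circ\phi^{-1}$ is univalent in
$\{z\colon|F(z)|<\re A\}$. We have $F_A\circ\iota_A=F$, $\iota_A(0)=0$ and
$\iota_A'(0)=1$. By~\eqref{koebe}, $\iota_A$ tends to the identity. Hence
$F_A\to F$, $p_A\to p$ and
$\psi_{\Sigma',A}=\iota_A\circ\psi_{\Sigma'}\to\psi_{\Sigma'}$.

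(b) We first check that $\sigma$ is continuous. Let $\lambda$ be a smooth real
function which is $0$ on $(-\infty,x+1]$ and $1$ on $[x+2,\infty)$. For $A'$
near $A$ the map
\[
\theta(w)=w+(A'-A)\lambda(\re w)
\]
is a quasiconformal homeomorphism of the plane. It is the identity near $0$ and
near the slits of $S$, and it translates a neighborhood of $L(A)$ to one
of~$L(A')$. Applied in each sheet it yields a homeomorphism
$\Theta\colon S_A\to S_{A'}$. The quasiconformal map
$\kappa=\phi_{A'}\circ\Theta\circ\phi_A^{-1}$ of the plane is conformal in a
fixed neighborhood of $0$, with $\kappa(0)=0$ and $\kappa'(0)=1$. As
$A'\to A$, its dilatation tends to $1$, and so $\kappa$ and $\kappa^{-1}$ tend
to the identity locally uniformly. Since
\[
F_{A'}=\theta\circ F_A\circ\kappa^{-1}
\quad\text{and}\quad
\psi_{A'}(A'-1)=\kappa(\psi_A(A-1)),
\]
we obtain $p_{A'}\to p_A$ and $\sigma(A')\to\sigma(A)$.

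Now let $|A-n|\leq n/2$, with $n$ large. By part (a), $p_A(\psi_A(x+1))$ is
bounded. The segment from $x+1$ to $A-1$ has bounded slope, and
integrating~\eqref{strip} along it gives $\sigma(A)-A=O(\log n)$. Thus
$A\mapsto n-s-(\sigma(A)-A)$ maps $\overline{D(n,n/2)}$ continuously into
itself. By Brouwer's theorem it has a fixed point~$A_n$.
\end{proof}

Put $\Phi(w)=w+\frac12p(\psi(w))$. For $z\in B_\Sigma$ and large $k$ we have
$f^k(z)=\psi(u_k)$, where $\re u_{k+1}\geq\re u_k+\frac12$. By~\eqref{euler}
and Lemma~\ref{step} the limit
\begin{equation}\label{alpha}
\alpha(z)=\lim_{k\to\infty}(\Phi(u_k)-k)
\end{equation}
exists locally uniformly in~$B_\Sigma$. The function $\alpha$ is holomorphic and
satisfies $\alpha\circ f=\alpha+1$. Hence it is not constant in the interior of
$H_\Sigma$, and therefore not constant in any component of~$B_\Sigma$.

Given $s\in\C$, we take $A_n$ from Lemma~\ref{param} and replace the index
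$A_n$ by~$n$. Let $\chi_n$ be the chart~\eqref{chi} for $f_n$ at the new branch
point~$A_n$. No slit of $S$ meets $D(A_n,\re A_n-x)$, so $\chi_n$ is defined
and univalent for $\re\tau<\log(\re A_n-x)$. Thus~\eqref{koebe} and
Lemma~\ref{rescale} apply to these charts.

\begin{lemma}\label{transit}
On each compact subset of $B_\Sigma$ the function $\chi_n^{-1}\circ f_n^n$ is
defined for large $n$, and it converges uniformly to
$z\mapsto\Psi(\alpha(z)+s)$.
\end{lemma}
\begin{proof}
Put $\Phi_n(w)=w+\frac12p_n(\psi_n(w))$. For $\re v<0$ and $|v|<\re A_n-x$ we
have $\psi_n(A_n+v)=\chi_n(\Log v)$. By~\eqref{koebe},
\[
\frac{\psi_n'(A_n+v)}{\psi_n'(A_n-1)}
=-\frac{\chi_n'(\Log v)}{v\,\chi_n'(\pi i)}\to-\frac1v.
\]
We take logarithms and use~\eqref{euler} and $\sigma(A_n)=n-s$. This gives
\begin{equation}\label{exit}
\Phi_n(A_n+v)=n-s+b(v)+o(1)
\end{equation}
as $n\to\infty$, locally uniformly for $\re v<0$.

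Let $z_n\to z\in B_\Sigma$ and $t=\alpha(z)+s$. It suffices to show that
$f_n^n(z_n)=\chi_n(\tau_n)$ for large $n$, with $\tau_n\to\Psi(t)$. Let $M$ be
a large number. All statements below hold once $n$ exceeds a bound depending
on~$M$. The implied constants may depend on $t$, but not on $M$ or~$n$.

By~\eqref{alpha} there is $k$ with $\re u_k>x+M$ and
$|\Phi(u_k)-k-\alpha(z)|<1/M$. By Lemma~\ref{param}(a) and Hurwitz's theorem,
$f_n^k(z_n)=\psi_n(w_k)$ with a point $w_k$ that tends to $u_k$ as
$n\to\infty$. Hence
\[
x+M<\re w_k<\re A_n-M
\quad\text{and}\quad
|\Phi_n(w_k)-k-\alpha(z)|<1/M.
\]
As long as $\re w_j<\re A_n-M$, we apply Lemma~\ref{step} to $\psi_n$ in
$D(w_j,\rho_n(w_j))$ and put $w_{j+1}=w_j^*$. Then $f_n^j(z_n)=\psi_n(w_j)$,
and each step increases the real part by an amount between $1/2$ and~$3/2$.
Let $l$ be the first index with $\re w_l\geq\re A_n-M$. Since
\[
\sum_{j=k}^{l-1}\frac1{\rho_n(w_j)^2}
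\leq2\sum_{j=0}^\infty\frac1{(M+j/2)^2}=O(1/M),
\]
the second estimate of Lemma~\ref{step} yields
\begin{equation}\label{arrive}
\Phi_n(w_l)=\alpha(z)+l+O(1/M).
\end{equation}

Write $w_l=A_n-M+\delta$, so that $0\leq\re\delta\leq3/2$. We show that
$\delta=O(1)$. As $b(-M)$ is real, \eqref{exit} and~\eqref{arrive} imply that
\[
\im\bigl(\Phi_n(w_l)-\Phi_n(A_n-M)\bigr)=\im t+O(1/M).
\]
By~\eqref{strip} we have $|\Phi_n'-1|\leq1/2$ on the segment from $A_n-M$ to
$w_l$, and thus
\[
|\Phi_n(w_l)-\Phi_n(A_n-M)-\delta|\leq|\delta|/2.
\]
Together these estimates give $|\delta|\leq|\delta|/2+O(1)$, as required.

So $v=w_l-A_n=-M+O(1)$ lies in a compact subset of $\Pi$ which is independent
of $n$, and~\eqref{exit} applies to it. With $m=n-l$ we deduce
from~\eqref{arrive} and Lemma~\ref{fatou} that
\[
\beta(v)=b(v)+O(1/M)=t-m+O(1/M).
\]
In particular $m=M+\frac12\log M+O(1)$. Thus the integer $m$ is positive and
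bounded independently of~$n$. Now $f_n^n(z_n)=f_n^m(\chi_n(\Log v))$. By
Lemma~\ref{rescale} this point equals $\chi_n(\tau_n)$, where
\[
\tau_n=T^m(\Log v)+O(1/M)=\Psi(\beta(v)+m)+O(1/M)=\Psi(t)+O(1/M).
\]
Since $\chi_n$ is injective, $\tau_n$ does not depend on~$M$. As $M$ can be
taken arbitrarily large, $\tau_n\to\Psi(t)$.
\end{proof}

\section{Proof of the theorem}
The main step is the following.

\begin{claim}
Let $p$ be a good polynomial of degree $d$ and let $\Delta$ be an open disk.
Then there are good polynomials $p_n$ of degree $d+1$ such that $p_n\to p$
locally uniformly and the Julia set of $f_n(z)=z+e^{p_n(z)}$ meets~$\Delta$.
\end{claim}

Let $S$ be a good surface with polynomial $p$. By Lemma~\ref{dense} there is a
sheet $\Sigma$ with $\Delta\cap B_\Sigma\neq\emptyset$. We use the notation of
Section~\ref{adding} for this sheet, and begin by choosing~$s$.

Let $\mathcal E$ be the finite set of pairs $(\Sigma',a)$ such that $\Sigma'$
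is either $\Sigma$ or a sheet of $S$ with more than one slit, and $a$ is a
branch point of $\Sigma'$ in~$S$. The set
\[
K=\bigcup_{(\Sigma',a)\in\mathcal E}
\psi_{\Sigma'}\bigl(\overline{D(a+1,1/4)}\bigr)
\]
is compact, so it contains only finitely many critical points of~$f$. By
Lemma~\ref{model} the set $\Psi^{-1}(\Omega)$ is open and dense. Hence so is
the set of all $s$ for which
\begin{equation}\label{s1}
\Psi(\alpha(c)+s)\in\Omega
\quad\text{for every critical point $c$ of $f$ in }K\cap B_\Sigma.
\end{equation}
The map $T$ has infinitely many repelling periodic points. By Picard's theorem
one of them has the form $\tau_0=\Psi(t_0)$. Since $\alpha$ is an open map, the
condition
\begin{equation}\label{s2}
t_0-s\in\alpha(\Delta\cap B_\Sigma)
\end{equation}
defines a non-empty open set of values~$s$. We fix $s$ satisfying
both~\eqref{s1} and~\eqref{s2}, and consider the surfaces $S_n=S[\Sigma,A_n]$.
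Their polynomials $p_n$ have degree $d+1$ and tend to $p$ by
Lemma~\ref{param}(a).

We show that $J(f_n)$ meets $\Delta$ for large~$n$. Let $q$ be the period
of~$\tau_0$. By Lemma~\ref{rescale} the map
$\chi_n^{-1}\circ f_n^q\circ\chi_n$ has a repelling fixed point $\tau_n$ with
$\tau_n\to\tau_0$. Thus $\chi_n(\tau_n)\in J(f_n)$. By~\eqref{s2} the function
$\Psi(\alpha(z)+s)-\tau_0$ has a zero in $\Delta\cap B_\Sigma$, and this zero
is isolated. Lemma~\ref{transit} and Hurwitz's theorem show that $f_n^n$ takes
the value $\chi_n(\tau_n)$ in $\Delta$ if $n$ is large. Hence
$\Delta\cap J(f_n)\neq\emptyset$.

Next we show that $S_n$ is good for large~$n$. Otherwise, for infinitely many
$n$, the function $f_n$ has a critical point $c_n\notin B(f_n)$. By
Lemma~\ref{basic}(b) we have $c_n=\psi_{\Sigma',n}(w_n)$ with
$|w_n-a-1|\leq1/4$, where $\Sigma'$ is a sheet of $S_n$ and $a$ is a branch
point of $\Sigma'$, but not the rightmost one. So $a\neq A_n$ and
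$(\Sigma',a)\in\mathcal E$. By Lemma~\ref{param}(a) we may pass to a
subsequence along which $c_n$ tends to a point $c\in K$. This is a critical
point of~$f$. As $S$ is good, $c\in B_{\Sigma''}$ for some sheet $\Sigma''$
of~$S$.

Suppose that $\Sigma''\neq\Sigma$. There is $m$ such that
$f^m(c)=\psi_{\Sigma''}(u)$ with $\re u>x_{\Sigma''}+\frac12$. By
Lemma~\ref{param}(a) and Hurwitz's theorem,
$f_n^m(c_n)=\psi_{\Sigma'',n}(u_n)$ with $u_n\to u$. The sheet $\Sigma''$ has
the same slits in $S_n$ as in~$S$. Hence $c_n\in B(f_n)$ for large $n$, a
contradiction.

Suppose that $\Sigma''=\Sigma$. Then $\xi=\Psi(\alpha(c)+s)\in\Omega$
by~\eqref{s1}, so there is $m$ with $\re\exp T^m(\xi)>1$.
Lemmas~\ref{transit} and~\ref{rescale} give
\[
F_n(f_n^{n+m}(c_n))-A_n\to\exp T^m(\xi).
\]
Since $A_n$ is the last branch point of $S_n$, it follows from~\eqref{capture}
that $c_n\in B(f_n)$ for large~$n$. This contradiction completes the proof of
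the claim.

Let now $X$ be the Banach space of entire functions $h$ for which
\[
\|h\|=\sup_{z\in\C}\frac{|h(z)|}{\omega(|z|)}<\infty.
\]
Convergence in $X$ implies locally uniform convergence. By~\eqref{omega} the
space $X$ contains all polynomials. The polynomials in the claim have bounded
degree, and so they satisfy $\|p_n-p\|\to0$.

Let $\Delta_1,\Delta_2,\dots$ be disks which form a base of the topology
of~$\C$. We define open balls $U_0,U_1,\dots$ in $X$, each containing a good
polynomial. Let $U_0$ be the unit ball. It contains the good polynomial $z/a_1$
if $a_1>0$ is large. Suppose that $U_{j-1}$ has been defined. By the claim it
contains a good polynomial $p$ for which the Julia set of $z+e^{p(z)}$
meets~$\Delta_j$. Then this function has a repelling periodic point
in~$\Delta_j$, and by Rouch\'e's theorem the same is true of $z+e^{h(z)}$ for
all $h$ in a neighborhood of $p$ in~$X$. In this neighborhood we choose a ball
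$U_j$ around $p$ of radius at most $1/j$ such that
$\overline{U_j}\subset U_{j-1}$.

As $X$ is complete, there is $h\in\bigcap_{j\geq0}U_j$. Then
$|h(z)|\leq\omega(|z|)$ for all $z$, and $f(z)=z+e^{h(z)}$ has a repelling
periodic point in every disk~$\Delta_j$. Therefore $J(f)=\C$.\qed

\begin{rem}\label{sharp}
Suppose that~\eqref{omega} fails and that $|h(z)|\leq\omega(|z|)$ for all~$z$.
By Cauchy's estimates $h$ is a polynomial. If $h$ is constant, then the
function $f$ in~\eqref{f} is a translation. Otherwise $f$ has an invariant
Baker domain. This is a special case of \cite[Theorem~4.1]{BufRuc} and can be
seen as follows. The function $F$ in~\eqref{g} has no critical points and, by
the Denjoy--Carleman--Ahlfors theorem, only finitely many asymptotic values. So
there is a branch $\psi$ of $F^{-1}$ in some half-plane $\re w>x$.
By~\eqref{euler} and Lemma~\ref{step}, the domain
$\psi(\{w\colon\re w>x+C\})$ is mapped into itself by $f$, and $f^n\to\infty$
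uniformly there.
\end{rem}

\begin{rem}
If $h$ is as in the theorem, then the function $g$ in~\eqref{g} has neither
zeros nor critical points, and $\log|g(z)|\leq|z|e^{\omega(|z|)}$. Its Newton
map $f$ has empty Fatou set. By Montel's theorem the set
$\bigcup_nf^{-n}(\Delta_j)$ is open and dense for every~$j$. So for a residual
set of starting values, Newton's method for $g$ produces a sequence which is
dense in the plane.
\end{rem}

\end{document}
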